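\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cn}{\mathrm{cn}}
\newcommand{\pcn}{\mathrm{pcn}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\title{A short computation of the $K$-theory of $b$-compact operators\\ on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}

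\noindent Carrillo Rouse and Lescure expressed the $K$-theory of the algebra $\cK_b(X)$ of $b$-compact operators in terms of conormal homology, for $X$ a finite product of manifolds with corners of codimension at most three. We give a short proof. From the ordered set of faces we write down a polyhedral cone $Z\subset\RR^m$ and an ideal of $C_0(\RR^m)\otimes\cK_b(X)$ having $C_0(Z)\otimes\cK$ as a quotient. The inclusion and the quotient map are isomorphisms in $K$-theory, and the cohomology of $Z$ is conormal homology. This gives:\\
1) the rational isomorphism in every codimension, with no connectedness assumption on intersections of hyperfaces;\\
2) the integral isomorphism for all the products above;\\
3) their two sufficient conditions for the stably homotopic Fredholm perturbation property, in every codimension.

\noindent Their further assertion, that the Fredholm perturbation property forces the even conormal homology to vanish rationally, is false. A M\"obius band with four corners is a counterexample.

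\tableofcontents

\section{Introduction}

On a closed manifold elliptic operators are Fredholm. On a manifold with boundary an elliptic $b$-operator may need a regularizing perturbation to become Fredholm, and in the presence of corners such a perturbation need not exist. The obstruction comes from the index map of the symbol sequence of Melrose's calculus \cite{MP},
\begin{equation}\label{symbol}
0\longrightarrow\cK_b(X)\longrightarrow\overline{\Psi^0_b(X)}\overset{\sigma_b}{\longrightarrow}C({}^bS^*X)\longrightarrow0,
\end{equation}
where $\cK_b(X)$ is the norm closure of $\Psi_b^{-\infty}(X)$. One therefore wants to compute $K_*(\cK_b(X))$. Throughout, $X$ is a compact connected manifold with embedded corners, and its \emph{codimension} $d$ is the largest codimension of a face.

\medskip
\noindent{\bf The $K$-theory groups.} The co-oriented faces of $X$ generate a chain complex, whose homology is the conormal homology $H^{\cn}_*(X)$. Let $H_0^{\pcn}(X)$ and $H_1^{\pcn}(X)$ be its even and odd parts. The following statement contains the main theorem of Carrillo Rouse and Lescure \cite[Theorems 1.3 and 5.8]{CL}.

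\begin{theorem}\label{main}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item For every $X$ there is a natural isomorphism
$H_i^{\pcn}(X)\otimes\QQ\cong K_i(\cK_b(X))\otimes\QQ$.
\item If $X$ is a finite product of manifolds with corners of codimension at most three, then
$H_i^{\pcn}(X)\cong K_i(\cK_b(X))$.
\end{enumerate}
\end{theorem}

The integral isomorphism is canonical when $d\le3$. For a product it is determined by the factors if at most one of them has codimension three, and otherwise we choose splittings of K\"unneth sequences. (In \cite{CL}, splittings are already chosen for $d=3$.)

\medskip
\noindent{\bf Fredholm perturbations.} Let $\chi_0(X)$ be the rank of $H_0^{\pcn}(X)$. Recall that a $b$-operator of order $\mu$ is fully elliptic exactly when it is Fredholm from $H_b^\mu$ to $L^2$ \cite{MP,Loya}. Operators may act between vector bundles.

\begin{definition}
The manifold $X$ has property $(\mathcal{FP})$ if every elliptic $b$-operator differs from a fully elliptic one by an element of $\Psi_b^{-\infty}$. It has property $(\mathcal{HFP})$ if every elliptic $b$-operator has the same symbol class in $K^0({}^bT^*X)$ as some fully elliptic one.
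\end{definition}

\begin{theorem}\label{HFP}
Let $d\ge1$. If $H_0^{\pcn}(X)=0$, or equivalently if this group is torsion free and $\chi_0(X)=0$, then $X$ has property $(\mathcal{HFP})$.
\end{theorem}

This contains items 2 and 3 of \cite[Theorems 1.5 and 6.2]{CL}. Item 1 there says that $(\mathcal{FP})$ implies $\chi_0(X)=0$. We do not prove it, because it fails as stated.

\begin{proposition}\label{counter}
There is a surface $X$ with corners of codimension two which has property $(\mathcal{FP})$ and satisfies $\chi_0(X)=1$.
\end{proposition}

\noindent{\bf The method.} Each face $f$ has a smallest open neighborhood $U_f$ that is a union of faces. Unless $f$ is the interior, the corresponding ideal of $\cK_b(X)$ has zero $K$-theory. We choose star-shaped open sets $V_f\subset\RR^m$, nested in the opposite way, and form
\[
R=\bigcup_f V_f\times U_f\subset\RR^m\times X .
\]
The slices of $R$ over points of $X$ are the $V_f$, and for this reason the algebra over $R$ has the $K$-theory of $\cK_b(X)$, shifted by $m$. The slices over points of $\RR^m$ are the $U_f$, so the same algebra has the $K$-theory of the set $Z$ of points whose slice is the interior of $X$.

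\medskip
\noindent{\bf Earlier work.} Melrose and Nistor \cite{MeN} filtered the $b$-calculus by codimension and computed the first differential in $K$-theory; see also \cite{LGM}. The conormal complex is due to Bunke \cite{Bunke}. The proof in \cite{CL} matches the two differentials by a sign computation in $KK$-theory, and then treats codimensions one, two and three in turn.

The closest work is that of Carrillo Rouse, Lescure and Vel\'asquez \cite{CLV}, who obtain the rational isomorphism in any codimension. The plan of replacing $\cK_b(X)$ by a space and applying the Chern character is theirs. They use an embedding of $X$ to construct a free and proper groupoid, pass to its orbit space by the Connes--Thom isomorphism, and compute the cohomology of that space from a filtration. Schick and Vel\'asquez \cite{SV} express the answer through a simplicial complex and show that torsion occurs. They also point out \cite[Section 3]{SV} that the construction uses the connectedness of all intersections of hyperfaces, which \cite{CL} does not assume. The proof below needs no embedding, orbit space, Connes--Thom isomorphism or $KK$-theory, and disconnected intersections require no extra argument. The only connecting map of a noncommutative extension that has to be known is the classical Wiener--Hopf index.

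Several ingredients are borrowed. The vanishing of $K$-theory for the half-line is also the starting point in \cite{CL}, and Morita equivalence is used in a similar way by Monthubert and Nistor \cite{MoN}. Slicing a relation in both directions is the device behind Dowker's theorem \cite{Dowker} and Quillen's Theorem A \cite{Quillen}. Polyhedral models for $C^*$-algebras over finite ordered sets appear in the work of Meyer and Nest \cite{MeyerNest}.

\section{Manifolds with corners and the $b$-groupoid}

\subsection{Preliminaries on groupoids and $K$-theory}

Call a $C^*$-algebra \emph{acyclic} if both its $K$-groups vanish. By the six term sequence, an algebra having a finite chain of ideals with acyclic subquotients is acyclic. For a locally compact space $Y$, we write $K^*(Y)$ and $H_c^*(Y)$ for $K$-theory and integral cohomology with compact supports. Our groupoids are second countable, locally compact, Hausdorff and amenable, with Haar systems. We use four standard facts.

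\begin{itemize}
\item[(S1)] An open saturated set of units $U$, with complement $Y$, gives an exact sequence
$0\to C^*(G|_U)\to C^*(G)\to C^*(G|_Y)\to0$. Also $C^*(G\times G')=C^*(G)\otimes C^*(G')$.

\item[(S2)] If an open set of units $\Omega$ meets every orbit, then $C^*(G|_\Omega)$ and $C^*(G)$ are Morita equivalent, so they have the same $K$-theory \cite{MRW}.

\item[(S3)] For separable type I algebras there is a natural exact sequence
\[
0\to K_*(A)\otimes K_*(B)\to K_*(A\otimes B)\to\mathrm{Tor}(K_*(A),K_*(B))\to0 ,
\]
with maps of degree $0$ and $1$, and it splits \cite[Theorem 23.1.3]{Bl}. In particular $A\otimes B$ is acyclic if one factor is.

\item[(S4)] The algebra of the groupoid $\cW=\{(x,y,\lambda)\in[0,\varepsilon)^2\times\RR: x=e^\lambda y\}$ is acyclic. Indeed, in the coordinate $\log(\varepsilon/x)$ it is the Wiener--Hopf algebra of the half-line \cite{MR}. This is an extension of $C_0(\RR)$ by the compact operators $\cK$, whose index map $\ZZ\to\ZZ$ is bijective by the Gohberg--Krein winding number formula.
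\end{itemize}

\subsection{Faces and their neighborhoods}

Let $n=\dim X$ and let $\rho_1,\dots,\rho_N$ be defining functions of the hyperfaces. A \emph{face} $f$ is a connected component of a set $\{x:\rho_i(x)=0\Leftrightarrow i\in I\}$. We write $I(f)=I$, so that $f$ has codimension $\#I(f)$. Let $F$ be the finite set of faces and $F_p$ the set of those of codimension $p$. Order $F$ by
\[
g\le f\iff f\subset\overline g .
\]
The least element is the interior of $X$, which we denote by $o$.

A point $x$ of $f\in F_p$ has a \emph{box} neighborhood $\Omega\cong[0,\varepsilon)^p\times\RR^{n-p}$, on which the $\rho_i$ with $i\in I(f)$ are the first coordinates and the other $\rho_i$ are positive. For $J\subset I(f)$, the part of $\Omega$ where exactly the $\rho_j$ with $j\in J$ vanish is connected, so it lies in one face $f_J$. This face is independent of the box and locally constant in $x\in f$, hence depends only on $f$ and $J$. Consequently:
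\begin{itemize}
\item[(B)] The faces meeting $\Omega$ are exactly the faces $g\le f$, and $J\mapsto f_J$ is an order isomorphism from the subsets of $I(f)$ onto $\{g:g\le f\}$.
\end{itemize}
Thus the union of a downward closed set of faces is open. In particular so is
\[
U_f=\bigcup_{g\le f}g .
\]

Monthubert \cite{Mont} showed that $\cK_b(X)=C^*(\Gamma)$ for the amenable groupoid
\[
\Gamma=\{(x,y,\lambda)\in X\times X\times\RR^N:\ x,y\text{ lie in the same face},\ \rho_i(x)=e^{\lambda_i}\rho_i(y)\text{ for all }i\},
\]
with product $(x,y,\lambda)(y,z,\lambda')=(x,z,\lambda+\lambda')$. Its orbits are the faces. For a locally closed union of faces $S$, put $A(S)=C^*(\Gamma|_S)$. For $f\in F_p$ we have $A(f)\cong\cK(L^2(f))\otimes C_0(\RR^p)$. Hence all the $A(S)$ are of type I, and $A(o)=\cK$.

\begin{lemma}\label{local}
If $f\ne o$, then $A(U_f)$ is acyclic.
\end{lemma}

\begin{proof}
Let $p\ge1$ be the codimension of $f$, and let $\Omega$ be a box at a point of $f$. By (B), $\Omega$ lies in $U_f$ and meets all its orbits. For $x,y\in\Omega$, the equations $\rho_i(x)=e^{\lambda_i}\rho_i(y)$ force $x$ and $y$ into the same face, and they determine $\lambda_i$ for $i\notin I(f)$. So $\Gamma|_\Omega$ is the product of $\cW^p$ with the pair groupoid of $\RR^{n-p}$. Now apply (S4), (S3) and (S2).
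\end{proof}

\section{Conormal homology and a polyhedral cone}

\subsection{The conormal complex}

Co-orient each face $f$ by the forms $d\rho_i$, $i\in I(f)$, taken in increasing order. The conormal chain group $C_p(X)$ is then the free abelian group on $F_p$, with $-f$ standing for $f$ with the opposite co-orientation. The differential is
\[
\delta f=\sum_{k=1}^p(-1)^{k-1}f_{I(f)\setminus\{i_k\}},\qquad I(f)=\{i_1<\dots<i_p\},
\]
and $H^{\cn}_*(X)$ is the homology of this complex. Faces of a product are products of faces, so $C_*(X\times X')=C_*(X)\otimes C_*(X')$ as complexes.

\subsection{The cone}

Let $E=\RR^F$, with one coordinate for each face, and let $m=\#F$. For $f\ne o$ define the open sets
\[
Q_f=\{t\in E:\ t_g>t_h\text{ whenever }g\le f\text{ and }h\not\le f\},\qquad V_f=\bigcup_{g\ge f}Q_g .
\]
Put
\[
V_o=E,\qquad Z=E\setminus\bigcup_{f\ne o}Q_f .
\]
The set $Z$ is a finite union of closed convex polyhedral cones, so its one point compactification is a finite CW complex.

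\begin{lemma}\label{cone}
\leavevmode
\begin{enumerate}
\item There is a map $\pi:E\to F$ such that $t\in V_f\iff f\le\pi(t)$. It satisfies $\pi^{-1}(o)=Z$.
\item For every $f$, the one point compactification of $E\setminus V_f$ is contractible. Hence $C_0(E\setminus V_f)$ is acyclic, and extension by zero $H_c^*(V_f)\to H_c^*(E)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $f$ and $g$ are incomparable, a point of $Q_f\cap Q_g$ would satisfy $t_f>t_g>t_f$. So the faces $f$ with $t\in Q_f$ form a chain. Let $\pi(t)$ be its largest element, or $o$ if the chain is empty.

2. We may assume $f\ne o$. Let $v\in Q_f$ be the indicator function of $\{h:h\le f\}$. For $g\ge f$, the vector $v$ satisfies the inequalities defining $Q_g$ weakly, because $h\not\le g$ implies $v_h=0$. Hence the segment $(v,t]$ lies in $Q_g$ for every $t\in Q_g$, and $V_f$ is star-shaped about $v$. Its complement is therefore stable under the dilations $t\mapsto v+s(t-v)$ with $s\ge1$, and it stays away from $v$. Letting $s\to\infty$ contracts it to the point at infinity.
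\end{proof}

\begin{proposition}\label{cohomology}
An orientation of $E$ determines isomorphisms $H_c^{m-p}(Z)\cong H_p^{\cn}(X)$ for all $p\in\ZZ$.
\end{proposition}

\begin{proof}
For $Y\subset E$ open or closed, let $\ZZ_Y$ be the constant sheaf on $Y$ extended by zero. Since $V_f\subset V_g$ for $g\le f$, the sheaves
\[
\cC_p=\bigoplus_{f\in F_p}\ZZ_{V_f}\cdot f
\]
form a subcomplex of the constant complex of sheaves $C_*(X)$ on $E$. Its stalk at $t$ is spanned by the faces $f\le\pi(t)$. If $t\in Z$, this is $\ZZ$ in degree $0$. If $t\notin Z$, then by (B) it is the augmented chain complex of the simplex with nonempty vertex set $I(\pi(t))$, which is exact. We thus have a resolution
\[
0\to\cC_d\to\dots\to\cC_1\to\cC_0\to\ZZ_Z\to0 .
\]
By Lemma \ref{cone}, the inclusion into the constant complex identifies the complex $H_c^q(E;\cC_*)$ with $H_c^q(E)\otimes C_*(X)$. This is $(C_*(X),\delta)$ for $q=m$, and zero for $q\ne m$. Since the terms of the resolution have cohomology in the single degree $m$, it follows that $H_c^{m-p}(E;\ZZ_Z)\cong H_p(C_*(X),\delta)$.
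\end{proof}

\begin{example}
For $X=[0,1]$, the set $Z$ is the complement of two disjoint open convex cones in $\RR^3$. So $H_c^*(Z)$ is $\ZZ$ in degree $2$, in agreement with $H^{\cn}_1(X)=\ZZ$.
\end{example}

\section{Computing $K_*(\cK_b(X))$}

\subsection{Comparison with the cone}

\begin{proposition}\label{Ktheory}
An orientation of $E$ determines isomorphisms $K_i(\cK_b(X))\cong K^{m-i}(Z)$.
\end{proposition}

\begin{proof}
View $E$ as a groupoid of units, so that $C^*(E\times\Gamma)=C_0(E)\otimes\cK_b(X)$. The set $R=\bigcup_fV_f\times U_f$ is open and saturated in $E\times X$. By Lemma \ref{cone}, it consists of the pairs $(t,x)$ such that the face of $x$ is $\le\pi(t)$. So it has the two partitions
\[
R=\bigsqcup_{f\in F}V_f\times f=\bigsqcup_{f\in F}\pi^{-1}(f)\times U_f .
\]
Let $B=C^*((E\times\Gamma)|_R)$. Inclusion, and restriction to the closed saturated subset $Z\times o$ of $R$, give homomorphisms
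\[
C_0(E)\otimes\cK_b(X)\ \overset{j}{\longleftarrow}\ B\ \overset{r}{\longrightarrow}\ C_0(Z)\otimes\cK .
\]
Here $j$ is the inclusion of an ideal and $r$ is onto.

By the first partition, the quotient by $j(B)$ is the algebra over $\bigsqcup_f(E\setminus V_f)\times f$. List the faces by increasing codimension. The partial unions are then relatively open, so (S1) gives a chain of ideals with subquotients
\[
C_0(E\setminus V_f)\otimes A(f).
\]
These are acyclic by Lemma \ref{cone} and (S3).

By the second partition, $\ker r$ is the algebra over $\bigsqcup_{f\ne o}\pi^{-1}(f)\times U_f$. List the faces by decreasing codimension. The partial unions are again open, because $\pi^{-1}(S)=\bigcup_{f\in S}V_f$ for every upward closed $S\subset F$. This time the subquotients are
\[
C_0(\pi^{-1}(f))\otimes A(U_f),\qquad f\ne o .
\]
These are acyclic by Lemma \ref{local} and (S3).

Hence $j$ and $r$ are isomorphisms in $K$-theory, and Bott periodicity finishes the proof.
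\end{proof}

\subsection{The result in terms of conormal homology}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf A. Rational coefficients.} The Chern character is a rational isomorphism for finite CW complexes \cite{AH}. With Propositions \ref{Ktheory} and \ref{cohomology} it gives
\[
K_i(\cK_b(X))\otimes\QQ\ \cong\ K^{m-i}(Z)\otimes\QQ\ \cong\bigoplus_{p\equiv i\ (2)}H_c^{m-p}(Z)\otimes\QQ\ \cong\ H_i^{\pcn}(X)\otimes\QQ .
\]
The only choice is the orientation of $E$. Reversing it changes the signs of the first and last maps, and leaves the composite unchanged. A diffeomorphism of manifolds with corners permutes the coordinates of $E$ and respects every construction above, so the isomorphism is natural.

\smallskip
{\bf B. Codimension at most three.} If $d=0$, then $\cK_b(X)=\cK$ and the claim is clear. Let $1\le d\le3$. Then $H_0^{\cn}(X)=0$, since $\delta f=o$ for $f\in F_1$. So $H_c^*(Z)$ is concentrated in degrees $m-3$, $m-2$ and $m-1$. Nonzero differentials of the Atiyah--Hirzebruch spectral sequence \cite{AH} raise degree by at least three, so there are none. We obtain
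\[
K_0(\cK_b(X))\cong H_2^{\cn}(X),\qquad 0\to H_1^{\cn}(X)\to K_1(\cK_b(X))\to H_3^{\cn}(X)\to0 .
\]
The exact sequence splits, because $H_3^{\cn}(X)\subset C_3(X)$ is free.

There is in fact a canonical splitting. With integral or rational coefficients, $H_c^m(E\setminus Z)$ has one coordinate for each component of $E\setminus Z$, and the coboundary identifies $H_c^{m-1}(Z)$ with the vectors of sum zero. In particular $H_1^{\cn}(X)$ is free. The Chern character commutes with coboundaries and with extension by zero. So for $\xi\in K^{m-1}(Z)$, each coordinate of the degree $m-1$ part of $\ch\,\xi$ is the Chern number of an element of $K^m(E)$, which is an integer. This part of $\ch$ is therefore a retraction of $K^{m-1}(Z)$ onto its subgroup $H_c^{m-1}(Z)$.

\smallskip
{\bf C. Products.} The $b$-groupoid of $X\times X'$ is the product of the two $b$-groupoids, so $\cK_b(X\times X')=\cK_b(X)\otimes\cK_b(X')$. Suppose that the integral statement holds for $X$ and $X'$, with $\ZZ/2$-graded groups $G$ and $G'$. Apply (S3), and the split K\"unneth sequence for complexes of free abelian groups. Both $K_*(\cK_b(X\times X'))$ and $H_*^{\pcn}(X\times X')$ are then isomorphic to
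\[
(G\otimes G')\oplus\mathrm{Tor}(G,G')[1],
\]
where $[1]$ reverses parity. Induction on the number of factors proves the integral statement. A factor of codimension at most two has free homology, since $H_1^{\cn}$ is free by B and $H_2^{\cn}\subset C_2$. So if at most one factor has codimension three, the Tor terms vanish and no splitting is chosen.
\end{proof}

\begin{remark}
The rational isomorphism also respects the filtration by codimension. Let $U$ be a nonempty open union of faces, and repeat the construction in the same space $E$ using only the $Q_f$ with $f\subset U$. The same proofs compare $A(U)$ with the subcomplex $C_*(U)$. The new sets satisfy $R_U\subset R$ and $Z_U\supset Z$, so the maps $j$ and $r$ and the resolutions commute with the inclusion of $U$ in $X$.
\end{remark}

\section{Fredholm perturbation properties and the even conormal character}

\subsection{The sufficient conditions}

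\begin{proof}[Proof of Theorem \ref{HFP}]
By Proposition \ref{cohomology}, $H_c^q(Z)=0$ for all $q\equiv m\pmod 2$. The Atiyah--Hirzebruch spectral sequence gives $K^m(Z)=0$, so $K_0(\cK_b(X))=0$ by Proposition \ref{Ktheory}. By \eqref{symbol}, the map $K_1(\overline{\Psi_b^0(X)})\to K_1(C({}^bS^*X))$ is onto.

Let $D$ be elliptic. Since $X$ is connected with nonempty boundary, it has the homotopy type of a complex of dimension less than $n$, and so ${}^bS^*X\to X$ has a section. The symbol along this section identifies the two bundles between which $D$ acts. After adding the identity of a complementary bundle, the symbol class of $D$ is represented by some $\sigma\in GL_k(C({}^bS^*X))$, and it depends only on $[\sigma]\in K_1(C({}^bS^*X))$.

Lift $[\sigma]$ to the class of an invertible matrix over $\overline{\Psi_b^0(X)}$, and approximate that matrix closely by a matrix $D'$ over $\Psi_b^0(X)$. Then $D'$ is invertible on $L^2$, hence fully elliptic, and it has the same symbol class as $D$.
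\end{proof}

\subsection{A counterexample to the necessary condition}

\begin{proof}[Proof of Proposition \ref{counter}]
Remove a small open disc from the interior of $[0,1]^2$ and glue in a M\"obius band. The resulting surface $X$ has the conormal complex of the square. This is the tensor square of the complex of $[0,1]$, so its homology is $\ZZ$ in degree two. Thus $\chi_0(X)=1$.

Topologically $X$ is itself a M\"obius band. It deformation retracts onto a circle in its interior, so complex vector bundles on $X$ are trivial, and $S={}^bS^*X$ deformation retracts onto a Klein bottle fibered over that circle. The class of the fiber in $\pi_1(S)$ is conjugate to its inverse, so every homomorphism $\pi_1(S)\to\ZZ$ factors through $\pi_1(X)$.

Let $\sigma:S\to GL_k(\CC)$ be continuous. By the above, $\det\sigma$ is homotopic to the pullback of a smooth function $u:X\to\CC^*$. As a space, $GL_k(\CC)$ is $\CC^*\times SL_k(\CC)$, and $SL_k(\CC)$ is $2$-connected. Since $S$ has the homotopy type of a $2$-complex, $\sigma$ is homotopic to $a=\mathrm{diag}(u,1,\dots,1)$. Hence $\sigma=a\,e^{b_1}\cdots e^{b_l}$ with $b_\nu\in M_k(C(S))$. Lifting $a$ to a multiplication operator, and the $b_\nu$ arbitrarily, we see that \emph{every invertible symbol lifts to an invertible element of $M_k(\overline{\Psi_b^0(X)})$}.

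Let $D$ be elliptic of order zero. By \eqref{symbol} there is $T\in M_k(\cK_b(X))$ with $D+T$ invertible. If $P\in M_k(\Psi_b^{-\infty}(X))$ is close to $T$, then $D+P$ is invertible too, and so fully elliptic.

For $D$ of order $\mu$, take the usual order reductions: scalar elliptic operators $\Lambda_\pm\in\Psi_b^{\pm\mu}(X)$ such that $\Lambda_-:L^2\to H_b^\mu$ and $\Lambda_+:H_b^\mu\to L^2$ are bijective. (One quantizes $(\tau^2+|\xi|^2)^{\pm\mu/2}$ with $\tau$ large.) Then $L=\Lambda_+\Lambda_-$ is invertible in $\overline{\Psi_b^0(X)}$. Choose $T\in M_k(\cK_b(X))$ with $D\Lambda_-+T$ invertible, and a regularizing $P$ close to $TL^{-1}$. The operator
\[
(D+P\Lambda_+)\Lambda_-=D\Lambda_-+PL
\]
is invertible. So $D+P\Lambda_+$ is fully elliptic, and $P\Lambda_+$ is regularizing.
\end{proof}

\begin{remark}
The argument given for item 1 of \cite[Theorem 6.2]{CL} takes a push-forward map defined on $K^0({}^bT^*X)\otimes\QQ$ to be nonzero. In the example this group vanishes, since every elliptic symbol is homotopic to a bundle automorphism.

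The implication from $(\mathcal{FP})$ to $\chi_0(X)=0$ does hold for $d\ge1$ if the analytic index $K^0({}^bT^*X)\to K_0(\cK_b(X))$ is rationally onto. Indeed, the analytic index of a Fredholm operator lies in the image of $K_0(\cK)\to K_0(\cK_b(X))$, and this map factors through $K_0(A(U_f))=0$ for any $f\in F_1$. So $(\mathcal{FP})$ gives $K_0(\cK_b(X))\otimes\QQ=0$, and Theorem \ref{main} applies. The analytic index is bijective when every face is diffeomorphic to a Euclidean space \cite[Proposition 2]{MoN}. The square therefore fails $(\mathcal{FP})$, although it has the same ordered set of faces as our example.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, Vector bundles and homogeneous spaces, \emph{Proc. Sympos. Pure Math.} 3 (1961), 7--38.

\bibitem{Bl} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

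\bibitem{Bunke} U. Bunke, Index theory, eta forms, and Deligne cohomology, \emph{Mem. Amer. Math. Soc.} 198 (2009).

\bibitem{CL} P. Carrillo Rouse and J.-M. Lescure, Geometric obstructions for Fredholm boundary conditions for manifolds with corners, arXiv:1703.05612. Statements and numbering refer to the arXiv text.

\bibitem{CLV} P. Carrillo Rouse, J.-M. Lescure and M. Vel\'asquez, On Fredholm boundary conditions on manifolds with corners I: Global corner's cycles obstructions, arXiv:1910.11049.

\bibitem{Dowker} C. H. Dowker, Homology groups of relations, \emph{Ann. of Math.} 56 (1952), 84--95.

\bibitem{LGM} P.-Y. Le Gall and B. Monthubert, $K$-theory of the indicial algebra of a manifold with corners, \emph{$K$-Theory} 23 (2001).

\bibitem{Loya} P. Loya, The index of $b$-pseudodifferential operators on manifolds with corners, \emph{Ann. Global Anal. Geom.} 27 (2005).

\bibitem{MeN} R. Melrose and V. Nistor, $C^*$-algebras of $b$-pseudodifferential operators and an $\RR^k$-equivariant index theorem, arXiv:funct-an/9610003.

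\bibitem{MP} R. Melrose and P. Piazza, Analytic $K$-theory on manifolds with corners, \emph{Adv. Math.} 92 (1992), 1--26.

\bibitem{MeyerNest} R. Meyer and R. Nest, $C^*$-algebras over topological spaces: filtrated $K$-theory, \emph{Canad. J. Math.} 64 (2012).

\bibitem{Mont} B. Monthubert, Groupoids and pseudodifferential calculus on manifolds with corners, \emph{J. Funct. Anal.} 199 (2003), 243--286.

\bibitem{MoN} B. Monthubert and V. Nistor, The $K$-groups and the index theory of certain comparison $C^*$-algebras, arXiv:1005.1718. See also their paper A topological index theorem for manifolds with corners, arXiv:math/0507601.

\bibitem{MR} P. Muhly and J. Renault, $C^*$-algebras of multivariable Wiener--Hopf operators, \emph{Trans. Amer. Math. Soc.} 274 (1982), 1--44.

\bibitem{MRW} P. Muhly, J. Renault and D. Williams, Equivalence and isomorphism for groupoid $C^*$-algebras, \emph{J. Operator Theory} 17 (1987), 3--22.

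\bibitem{Quillen} D. Quillen, Higher algebraic $K$-theory I, in \emph{Lecture Notes in Math.} 341, Springer, 1973, 85--147.

\bibitem{SV} T. Schick and M. Vel\'asquez, Conormal homology of manifolds with corners, arXiv:2111.13601.

\end{thebibliography}

\end{document}
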